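\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\grad}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the exponential bounds on mixing by incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a binary mixture stirred by an incompressible flow. Seis showed that neither a logarithmic transportation distance nor the $\dot H^{-1}$ norm can decay faster than exponentially if the velocity gradient is bounded in $L^p$ for some $p>1$. We give a short proof of both statements. They follow from one Chebyshev-type inequality for difference quotients, applied first to the velocity and then to the initial datum. We prove this inequality from scratch, without covering lemmas or interpolation. The constants are explicit and independent of the dimension.
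\end{abstract}

\section{Introduction}

This note deals with the speed at which two fluids can be mixed by stirring. The fluids occupy equal parts of the unit torus $\T^d=\R^d/\Z^d$ and are marked by the values $\pm1$ of a function $\rho=\rho(t,x)$. They are carried by a smooth velocity field $u=u(t,x)$ according to
\begin{equation}\label{transport}
\partial_t\rho+u\cdot\grad\rho=0,\qquad \grad\cdot u=0,\qquad \rho(0,\cdot)=\rho_0 .
\end{equation}
Thus $\rho(t)=\rho_0\circ\Phi_t^{-1}$, where $\Phi_t$ is the flow of $u$, a family of volume-preserving diffeomorphisms of $\T^d$.

\medskip

Lin, Thiffeault and Doering \cite{LTD} asked how fast the $\dot H^{-1}$ norm of $\rho$ can decay for a given budget of viscous dissipation. Seis \cite{Seis13} and, independently, Iyer, Kiselev and Xu \cite{IKX} proved that the decay is at most exponential in $\int_0^T\|\grad u\|_{L^p}\,dt$ when $p>1$. Crippa and De Lellis \cite{CDL} had obtained such a bound for a geometric mixing scale. Exponential decay does occur \cite{ACM}. The geometric bound for $p=1$, conjectured by Bressan \cite{Bressan}, was recently disproved by Bou-Rabee and Cooperman \cite{BC}.

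The proofs in \cite{CDL,IKX,Seis13}, like the exposition in \cite{Crippa}, combine a pointwise inequality for Sobolev functions with the Hardy--Littlewood maximal theorem in $\R^d$. The proof in \cite{Seis13} has two further components. One is a formula from \cite{BOS} for the time derivative of a regularized optimal transportation cost. The other is an interpolation inequality between that cost and the perimeter, for which weighted maximal functions are developed; a variant is proved by duality in \cite{Seis20}. Other approaches to mixing bounds use multilinear singular integrals \cite{HSSS,HS,Leger} or Littlewood--Paley theory \cite{MS}.

\medskip

Our proof of the theorems of \cite{Seis13} has a single nontrivial ingredient. Pair the particles of one fluid with those of the other in any way. Then, for any function $f$ and $1\le p\le2$, the proportion of pairs with $|f(x)-f(y)|>\lambda|x-y|$ is at most $7\lambda^{-p}\|\grad f\|_{L^p}^p$. With $f=u$, this limits the speed at which pairs approach each other. With $f=\rho_0$ and $p=1$, it shows that few pairs are close at the start, so no separate interpolation argument is needed. The inequality holds for every pairing, so we can let pairs move with the flow and never have to find or differentiate an optimal one. To prove it, we join $x$ and $y$ by two rays with Gaussian directions and use the fact that a directional derivative of a periodic function has mean zero.

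Several of the ideas involved are classical. Following the logarithm of the distance between two trajectories is the method of \cite{CDL}, and the logarithmic transportation cost comes from \cite{BOS}. Averaging over an intermediate point is a usual way to prove the pointwise inequality mentioned above, see \cite{BH} and \cite[Lemma 3]{Seis13}. Our estimate along rays is a form of F.~Riesz's rising sun lemma \cite{Riesz}, and its proof is modelled on Garsia's proof of the maximal ergodic theorem \cite{Garsia}. Averaging one-dimensional estimates over directions is the method of rotations \cite{CZ}, which was applied to a different weak-type bound for difference quotients in \cite{BVY}. Dimension-free Lusin--Lipschitz estimates were obtained by semigroup methods in \cite{ABT}. Our contribution is the direct proof of the inequality for pairs and the reduction of both theorems to it.

\medskip

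Section \ref{S2} recalls the mixing measures and states the results, and Section \ref{S3} derives them from the inequality for pairs. That inequality is proved in the appendix. Beyond basic real analysis, we quote only Kantorovich--Rubinstein duality, which serves, as in \cite{Seis13}, to pass to the $\dot H^{-1}$ norm.

\section{Mixing norms and main results}\label{S2}

For $x,y\in\T^d$, we write $|x-y|$ for the distance on the torus. Gradients are measured in the Euclidean norm, $|\grad f|^2=\sum_j|\partial_jf|^2$. For $1<p\le\infty$, we set $p'=p/(p-1)$, with $\infty'=1$.

\begin{definition}[Transport plans]
A \emph{configuration} is a measurable function $\rho:\T^d\to\{\pm1\}$ with mean zero. Its two phases have the probability densities $\rho_\pm=1\pm\rho$. We let $\Gamma(\rho)$ be the set of \emph{transport plans} between them, that is, of probability measures on $\T^d\times\T^d$ with marginals $\rho_+\,dx$ and $\rho_-\,dy$.
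\end{definition}

We will use two properties of a plan $\pi\in\Gamma(\rho)$. Its marginals add up to twice the Lebesgue measure. Moreover, $\pi$-almost every pair satisfies $\rho(x)=1$ and $\rho(y)=-1$, and in particular $x\ne y$.

\begin{definition}[Mixing measures]
The \emph{Monge--Kantorovich--Rubinstein (MKR) mixing measure} of a configuration $\rho$ is
\[
D(\rho):=\exp\left(\inf_{\pi\in\Gamma(\rho)}\iint\ln|x-y|\,d\pi\right),
\]
with $\exp(-\infty)=0$. Its $\dot H^{-1}$ norm is
\[
\|\rho\|_{\dot H^{-1}}:=\sup\left\{\int\rho\zeta\,dx:\ \|\grad\zeta\|_{L^2}\le1\right\}.
\]
\end{definition}

In both theorems below, $\rho_0$ is a configuration and $\rho$ solves \eqref{transport}. The first is \cite[Theorem 1]{Seis13}, which goes back to \cite{BOS}, now with an explicit rate.

\begin{theorem}\label{T1}
For all $1<p\le\infty$ and $T>0$,
\[
D(\rho(T))\;\ge\;D(\rho_0)\exp\left(-7p'\int_0^T\|\grad u\|_{L^p}\,dt\right).
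\]
\end{theorem}

\begin{remark}[Other mixtures]
The proof works for any two densities $\rho_\pm$ that are carried by the flow, live on disjoint sets, have the same mass at most $1$, and satisfy $\rho_++\rho_-\le K$ for some $K\ge2$. One only has to replace $7$ by $7K/2$. With $K=4$, this covers the off-critical mixtures of \cite[Remark 1]{Seis13}.
\end{remark}

Let $[\rho]_{BV}$ denote the total variation of $\grad\rho$. Lemmas \ref{L1} and \ref{L2} below give
\begin{equation}\label{compare}
\frac1{10\,[\rho]_{BV}}\;\le\;D(\rho)\;\le\;2\|\rho\|_{\dot H^{-1}}.
\end{equation}
This turns Theorem \ref{T1} into the following explicit form of \cite[Theorem 2]{Seis13}.

\begin{theorem}\label{T2}
For all $1<p\le\infty$ and $T>0$,
\[
[\rho_0]_{BV}\,\|\rho(T)\|_{\dot H^{-1}}\;\ge\;\frac1{20}\exp\left(-7p'\int_0^T\|\grad u\|_{L^p}\,dt\right).
\]
\end{theorem}

\section{Proofs}\label{S3}

For $x\ne y$, we write
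\[
Q_f(x,y):=\frac{|f(x)-f(y)|}{|x-y|}.
\]
Here is the inequality for pairs. Its proof is given in the appendix.

\begin{proposition}\label{P}
Let $\rho$ be a configuration, $\pi\in\Gamma(\rho)$, and $f:\T^d\to\R^m$ smooth. For all $1\le p\le2$ and $\lambda>0$,
\[
\pi\{Q_f>\lambda\}\;\le\;\frac{7}{\lambda^p}\,\|\grad f\|_{L^p}^p .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
We first integrate Proposition \ref{P} in $\lambda$. For $1<p\le2$ and any plan $\pi$,
\[
\iint Q_f\,d\pi\;\le\;\int_0^\infty\min\left\{1,\frac{7\|\grad f\|_{L^p}^p}{\lambda^p}\right\}d\lambda\;=\;7^{1/p}p'\,\|\grad f\|_{L^p}.
\]
For $p>2$, we use the case $p=2$ together with $\|\grad f\|_{L^2}\le\|\grad f\|_{L^p}$ and $2\sqrt7\le7p'$. Hence, for all $1<p\le\infty$,
\begin{equation}\label{mean}
\iint Q_f\,d\pi\;\le\;7p'\,\|\grad f\|_{L^p}.
\end{equation}

Now we follow two particles $x\ne y$. Their distance $\ell(t)=|\Phi_t(x)-\Phi_t(y)|$ is positive and Lipschitz, and it changes no faster than their relative speed: $|\ell'(t)|\le|u(t,\Phi_t(x))-u(t,\Phi_t(y))|$ for almost every $t$. Dividing by $\ell$ and integrating gives
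\begin{equation}\label{pair}
\ln|\Phi_T(x)-\Phi_T(y)|\;\ge\;\ln|x-y|-\int_0^TQ_{u(t)}(\Phi_t(x),\Phi_t(y))\,dt .
\end{equation}
For $\pi\in\Gamma(\rho_0)$, let $\pi_t$ be the image of $\pi$ under $\Phi_t\times\Phi_t$. Since $\Phi_t$ is invertible, preserves volume and carries $\rho_0$ to $\rho(t)$, the map $\pi\mapsto\pi_t$ is a bijection from $\Gamma(\rho_0)$ onto $\Gamma(\rho(t))$. We integrate \eqref{pair} against $\pi$, which is legitimate because the logarithms are bounded above and the last term is bounded. Applying \eqref{mean} to $u(t)$ and $\pi_t$, we find
\[
\iint\ln|x-y|\,d\pi_T\;\ge\;\iint\ln|x-y|\,d\pi-7p'\int_0^T\|\grad u\|_{L^p}\,dt .
\]
It remains to take the infimum over $\pi$ and to exponentiate.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

If $[\rho_0]_{BV}=\infty$, there is nothing to prove, since $\rho(T)\not\equiv0$. Otherwise, we insert the upper bound in \eqref{compare} for $\rho(T)$ and the lower bound for $\rho_0$ into Theorem \ref{T1}. So it suffices to establish these two bounds.

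\begin{lemma}\label{L1}
Every configuration satisfies $D(\rho)\le2\|\rho\|_{\dot H^{-1}}$.
\end{lemma}

\begin{lemma}\label{L2}
Every configuration of bounded variation satisfies $D(\rho)\,[\rho]_{BV}\ge\frac1{10}$.
\end{lemma}

For the first lemma we repeat the short argument of \cite{Seis13}, keeping track of the factor in $\rho_+-\rho_-=2\rho$.

\begin{proof}[Proof of Lemma \ref{L1}]
The Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Villani} states that, for probability measures $\mu,\nu$ on a compact metric space, the infimum of the mean distance over all couplings of $\mu$ and $\nu$ equals the supremum of $\int\zeta\,d(\mu-\nu)$ over all $1$-Lipschitz functions $\zeta$. Together with Jensen's inequality, it yields
\[
D(\rho)\;\le\;\inf_{\pi\in\Gamma(\rho)}\iint|x-y|\,d\pi\;=\;\sup_{\|\grad\zeta\|_{L^\infty}\le1}\int2\rho\zeta\,dx\;\le\;2\|\rho\|_{\dot H^{-1}}.\qedhere
\]
\end{proof}

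The second lemma is the case $p=1$ of Proposition \ref{P}, applied to $\rho$ itself.

\begin{proof}[Proof of Lemma \ref{L2}]
Let $\pi\in\Gamma(\rho)$ and $r>0$. Take mollifications $f_k$ of $\rho$ with $f_k\to\rho$ almost everywhere and $\|\grad f_k\|_{L^1}\le[\rho]_{BV}$. The marginals of $\pi$ are absolutely continuous, so $Q_{f_k}\to Q_\rho=2/|x-y|$ holds $\pi$-almost everywhere. By Fatou's lemma and Proposition \ref{P},
\[
\pi\{|x-y|<r\}\;\le\;\liminf_{k\to\infty}\pi\{Q_{f_k}>2/r\}\;\le\;\frac r{r_0},\qquad\text{where }r_0:=\frac2{7[\rho]_{BV}} .
\]
Therefore
\[
\iint\ln\frac{r_0}{|x-y|}\,d\pi\;\le\;\int_0^\infty\pi\{|x-y|<r_0e^{-s}\}\,ds\;\le\;\int_0^\infty e^{-s}\,ds\;=\;1 .
\]
As $\pi$ was arbitrary, $D(\rho)\ge r_0/e$, and $2/(7e)>1/10$.
\end{proof}

\subsection*{Appendix: Difference quotients along rays}

We prove Proposition \ref{P}. Fix $\lambda>0$ and a smooth $f:\T^d\to\R^m$, viewed also as a periodic function on $\R^d$. For $\omega\in\R^d$, put $\partial_\omega f=\sum_j\omega_j\partial_jf$ and
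\[
E_\omega:=\big\{x\in\T^d:\ |f(x+r\omega)-f(x)|>\lambda r\ \text{ for some }r>0\big\}.
\]
The set of all $(x,\omega)$ with $x\in E_\omega$ is open, and hence measurable.

\begin{lemma}\label{L3}
For $1\le p<\infty$, we have $|E_\omega|\le\lambda^{-p}\|\partial_\omega f\|_{L^p}^p$.
\end{lemma}

\begin{proof}
Consider
\[
w(x):=\max_{r\ge0}\big(|f(x+r\omega)-f(x)|-\lambda r\big).
\]
The maximum is attained because $f$ is bounded. The function $w$ is periodic, nonnegative and Lipschitz, and $E_\omega=\{w>0\}$. If $x\in E_\omega$, the maximum is attained at some $r>0$. For $0<s<r$, we use $r-s$ as a competitor at the point $x+s\omega$:
\begin{align*}
w(x+s\omega)&\ge|f(x+r\omega)-f(x+s\omega)|-\lambda(r-s)\\
&\ge w(x)+\lambda s-|f(x+s\omega)-f(x)| .
\end{align*}
If $x\notin E_\omega$, then $w(x+s\omega)\ge0=w(x)$. In both cases,
\[
\liminf_{s\downarrow0}\frac{w(x+s\omega)-w(x)}s\;\ge\;\big(\lambda-|\partial_\omega f(x)|\big)\one_{E_\omega}(x).
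\]
The quotients on the left are uniformly bounded and have integral zero over $\T^d$. Fatou's lemma and H\"older's inequality thus give
\[
\lambda|E_\omega|\;\le\;\int_{E_\omega}|\partial_\omega f|\,dx\;\le\;|E_\omega|^{1-1/p}\|\partial_\omega f\|_{L^p}.\qedhere
\]
\end{proof}

We finally pass from rays to pairs.

\begin{proof}[Proof of Proposition \ref{P}]
Let $\gamma$ be the standard Gaussian density on $\R^d$, and set
\[
a(x):=\int_{\R^d}\one_{E_\omega}(x)\,\gamma(\omega)\,d\omega .
\]
We have $\int|\partial_\omega f|^2\gamma\,d\omega=|\grad f|^2$. Since $p\le2$, Jensen's inequality gives $\int|\partial_\omega f|^p\gamma\,d\omega\le|\grad f|^p$, and so, by Lemma \ref{L3},
\begin{equation}\label{a}
\int a\,dx\;=\;\int_{\R^d}|E_\omega|\,\gamma(\omega)\,d\omega\;\le\;\lambda^{-p}\|\grad f\|_{L^p}^p .
\end{equation}

Suppose that $Q_f(x,y)>\lambda$. Choose representatives in $\R^d$ with $y-x=2rn$, where $2r$ is the distance of $x$ and $y$ on the torus and $n$ is a unit vector. For every $\omega\in\R^d$, the two rays from $x$ and $y$ with directions $\omega+n$ and $\omega-n$ meet at
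\[
z=x+r(\omega+n)=y+r(\omega-n).
\]
As $|f(x)-f(y)|>2\lambda r$, one of $|f(z)-f(x)|$ and $|f(z)-f(y)|$ exceeds $\lambda r$. That is, $x\in E_{\omega+n}$ or $y\in E_{\omega-n}$. Consequently,
\begin{align*}
a(x)+a(y)&=\int_{\R^d}\Big(\one_{E_{\omega+n}}(x)\,\gamma(\omega+n)+\one_{E_{\omega-n}}(y)\,\gamma(\omega-n)\Big)\,d\omega\\
&\ge\int_{\R^d}\min\{\gamma(\omega+n),\gamma(\omega-n)\}\,d\omega\\
&=2\int_{\{\omega\cdot n>1\}}\gamma(\omega)\,d\omega\;=\;0.317\ldots\;>\;\frac27 .
\end{align*}
We integrate against $\pi$ and recall that $\rho_++\rho_-=2$:
\[
\frac27\,\pi\{Q_f>\lambda\}\;\le\;\iint\big(a(x)+a(y)\big)\,d\pi\;=\;2\int a\,dx .
\]
In view of \eqref{a}, this is the assertion.
\end{proof}

\end{document}
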